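# Monotonicity of the first passage peak of the Euler-Heisenberg-AdS black hole on the free energy landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the peak of the first passage time distribution of the Euler-Heisenberg-AdS black hole depends on the temperature $T$, the pressure $P$ and the Euler-Heisenberg parameter $a$. The results hold throughout the bistable region, at every barrier height. They follow from a general comparison theorem: for a one-dimensional diffusion, increasing the drift toward the target never lowers the peak, and the loss under a change of mixed sign is bounded by a Gibbs average. For an initial small (large) black hole, the peak strictly decreases (increases) with $a$ and with $P$. For an initial large black hole, it strictly decreases with $T$. For an initial small black hole, it grows faster than $\sqrt T$ when $a\le0$. When $a>0$, it increases with $T$ under an explicit condition on the reflecting wall, and a counterexample shows that some such condition is needed.

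## I. Introduction

Black holes in anti-de Sitter (AdS) space have a rich phase structure. Hawking and Page found a transition between thermal AdS space and a large black hole [1]. With the cosmological constant treated as a pressure [2], Kubizňák and Mann showed that the small-large transition of charged black holes is of van der Waals type [3].

Li and Wang described the kinetics of such transitions as diffusion of the horizon radius on a free energy landscape [4]. Li, Zhang and Wang computed the first passage time distribution of the RN-AdS black hole numerically [5], and similar computations followed for Kerr-AdS black holes [6] and holographic CFTs [7]. Recent work has also treated mean passage times and Kramers rates [8] and the evolution of the probability distribution [9].

The thermodynamics of the Euler-Heisenberg-AdS black hole was worked out by Magos and Bretón [10] and by Ye *et al.* [11]. Dai, Zhao and Zhang [12] solved its Fokker-Planck equation numerically at one reduced pressure, for four values of $a$ and two temperatures each. They observed that raising $T$ or lowering $a$ raises the first passage peak of the small black hole and lowers that of the large one.

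To our knowledge these trends have not been proved, even for RN-AdS. Rösler showed that diffusion passage times are unimodal [13], and Jedidi and Simon showed that they are bell-shaped [14]. Pathwise comparison orders their survival probabilities [15], but this does not order the maxima of their densities. The exact response theory of Bao and Liang [16] concerns mean passage times. The temperature poses a further problem, because it changes the landscape and the diffusion coefficient together, and the two effects can compete.

Here we prove a comparison theorem for the peak itself. We use it to extend the observations of Ref. [12] to the whole bistable region, to add the pressure dependence, and to show that one of the trends can fail.

The paper is arranged as follows. Section II collects the properties of the landscape that we need. Section III proves the comparison theorem and treats the cases $a>0$ and $a\le0$. Section IV summarizes the results.

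## II. The Euler-Heisenberg-AdS black hole

The metric function is [10]
$$-g_{tt}=g_{rr}^{-1}=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{8\pi P r^2}{3}-\frac{aQ^4}{20r^6},$$
with $P,Q>0$. From now on $r$ denotes the horizon radius. The mass and the generalized free energy at ensemble temperature $T$ are
$$M=\frac r2+\frac{Q^2}{2r}+\frac{4\pi Pr^3}{3}-\frac{aQ^4}{40r^5},\qquad G=M-\pi Tr^2. \tag{1}$$
The Hawking temperature is given by $M'=2\pi rT_H$, so that
$$G'=2\pi r(T_H-T)=4\pi Pr^2-2\pi Tr+\frac12-\frac{Q^2}{2r^2}+\frac{aQ^4}{8r^6}. \tag{2}$$

We call the parameters *bistable* if $G$ has two local minima. By Descartes' rule, $G'$ then has exactly three positive zeros $r_s<r_m<r_l$ when $a\le0$. These are the small, intermediate and large black holes. When $a>0$ there is a fourth zero $r_u<r_s$, an inner barrier behind which $G\to-\infty$. All these zeros are simple. Three facts hold in the bistable region.

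**(F1)** *$M'$ is increasing, or first decreasing and then increasing. Moreover $M''>0$ for $r^4\ge\frac34aQ^2$, and $M'>0$ on $[r_s,\infty)$.*

Indeed, $r^7M''=8\pi Pr^8+Q^2r^4-\frac34aQ^4$ is increasing. At $r_s$ we have $M'=2\pi r_sT>0$ and $M''>2\pi T>0$.

**(F2)** *$G'''=M'''$ is positive on $[r_l,\infty)$. For $a\le0$ it is negative on $(0,r_s]$.*

The polynomial $r^8G'''=8\pi Pr^8-3Q^2r^4+\frac{21}4aQ^4$ has at most two positive zeros for $a>0$, and one for $a\le0$. Rolle's theorem places all of them between the smallest and largest zeros of $G'$.

**(F3)** *$E\equiv 2M'-rM''=2\pi r(T_H-rT_H')$ is positive on $[r_m,\infty)$.*

Put $\chi=T_H-rT_H'$. Then $\chi(r_m)>0$, $\chi(\infty)=0$ and $\chi'=-rT_H''$. The polynomial $2\pi r^9T_H''=r^6-6Q^2r^4+7aQ^4$ has one positive zero for $a\le0$ and at most two for $a>0$. In the latter case, Rolle's theorem applied at $r_u,r_s,r_m$ puts one of them below $r_m$. Hence on $[r_m,\infty)$ the function $\chi$ either decreases, or increases and then decreases. In both cases it stays positive.

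Finally, for $a<32Q^2/7$ the critical pressure $P_c$ is the local maximum, attained at $r_c$, of the spinodal pressure $\frac1{8\pi}\left(r^{-2}-3Q^2r^{-4}+\frac74aQ^4r^{-8}\right)$. Therefore
$$\frac{dP_c}{da}=\frac{7Q^4}{32\pi r_c^8}>0. \tag{3}$$

## III. First passage process on the free energy landscape

As in Ref. [12], we set the Boltzmann constant and the friction coefficient to one. The Fokker-Planck equation is
$$\partial_t\rho=\partial_r\left(T\partial_r\rho+G'\rho\right),$$
which describes the diffusion with generator $T\partial_r^2-G'\partial_r$. We impose absorption at $r_m$.

- The small black hole starts at $r_s$, with a fixed reflecting wall at $\ell<r_s$.
- The large black hole starts at $r_l$, with the reflecting wall at infinity.

The initial distribution is the $\delta$ function that Ref. [12] approximates by a narrow Gaussian. Let $H_s$ and $H_l$ be the maxima of the two first passage densities. All monotonicity statements refer to parameter intervals inside the bistable region.

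### A. A comparison theorem for the peak

Consider the diffusion $X$ with generator $L=\partial_y^2-U'\partial_y$ on $[\ell,m]$, where $U$ is smooth. It starts at $x\in(\ell,m)$, is reflected at $\ell$, and is absorbed at $m$ at time $\tau$. Let $F$ and $f$ be the distribution function and density of $\tau$, extended by zero to $t\le0$. Define
$$H=\max_t f(t),\qquad C(h)=\max_t\,[F(t+h)-F(t)].$$
Thus $C(h)$ is the largest probability of passage within a time window of length $h$.

We use two known results.

- The density $f$ is unimodal for every one-dimensional diffusion [13]. In our setting it has exactly one maximum [14].
- The function $\mathbb P_y(\tau\le t)$ solves the backward equation and is bounded by one. By interior parabolic estimates [17], $f$ is continuous and bounded by a constant that depends only on $U$ in a neighborhood of $x$.

In particular, $H=\lim_{h\to0}C(h)/h$. We also need an elementary observation.

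**(S)** *Moving $x$ toward $m$, or $m$ toward $x$, strictly increases $H$ and $C(h)$.*

By the strong Markov property, the old passage time is the new one plus an independent delay $\sigma$ of unbounded support. So $f_{\rm old}(t)=\mathbb E f_{\rm new}(t-\sigma)<H_{\rm new}$ for every $t$, because $f_{\rm new}$ vanishes at negative times. The same argument applies to $F(t+h)-F(t)$.

**Theorem 1.** *Let $U$ depend smoothly on $\epsilon\in[\epsilon_1,\epsilon_2]$, with $\ell,x,m$ fixed. Let $g=-\partial_\epsilon U'$ be the change of the drift toward $m$, and put*
$$g_-=\max(-g,0),\qquad Z(y)=\int_\ell^ye^{-U},\qquad \kappa(\epsilon)=\int_\ell^m g_-(y)\min\Big\{1,\frac{Z(y)}{Z(x)}\Big\}dy.$$
*Then, for every $h>0$,*
$$\frac{C_{\epsilon_2}(h)}{C_{\epsilon_1}(h)}\ge e^{-\int_{\epsilon_1}^{\epsilon_2}\kappa\,d\epsilon},\qquad \frac{H_{\epsilon_2}}{H_{\epsilon_1}}\ge e^{-\int_{\epsilon_1}^{\epsilon_2}\kappa\,d\epsilon}. \tag{4}$$
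*In particular, $C(h)$ and $H$ are nondecreasing in $\epsilon$ if $g\ge0$.*

*Proof.* We first show that the response of $F$ is a convolution with $f$ itself. For $\operatorname{Re}\lambda>0$, let $\psi$ and $\phi$ solve $Lu=\lambda u$ with
$$\psi(\ell)=1,\quad \psi'(\ell)=0,\quad \phi(m)=0,\quad e^{-U}(\psi'\phi-\psi\phi')=1.$$
The Laplace transforms of $f$ and of the killed transition density are [18]
$$\hat f=\frac{\psi(x)}{\psi(m)},\qquad R(x,y)=e^{-U(y)}\,\psi(\min\{x,y\})\,\phi(\max\{x,y\}).$$
The function $w=\psi/\psi(m)$ satisfies $(\lambda-L)\partial_\epsilon w=gw'$, and $\partial_\epsilon w$ obeys homogeneous boundary conditions. Hence
$$\partial_\epsilon\hat f=\int_\ell^m R(x,y)\,g(y)\,\frac{\psi'(y)}{\psi(m)}\,dy.$$
Put $n=\max\{x,y\}$. We have $e^{-U(y)}\psi'(y)=\lambda\int_\ell^y\psi e^{-U}$ and $\psi(\min\{x,y\})=\psi(x)\psi(y)/\psi(n)$. Substitution gives
$$\partial_\epsilon\hat f=\lambda\hat f\int_\ell^m g(y)\,\hat k_y\,dy,\qquad \hat k_y=\frac{\psi(y)}{\psi(n)}\int_\ell^yR(n,z)\,dz. \tag{5}$$
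The ratio $\psi(y)/\psi(n)$ is the transform of the passage time from $y$ to $n$, which is zero if $y\ge x$. The integral is the transform of $q(n,t)$, where
$$q(z,t)=\mathbb P_z(X_t\le y,\ t<\tau).$$
Thus $k_y(t)$ is the convolution of $q(n,\cdot)$ with a probability measure, and $0\le k_y\le\sup_tq(n,t)\le1$.

For $y<x$ this bound can be improved. Run two copies of $X$ and merge them when they meet. The upper copy stays above the lower one and is absorbed no later, so $q(z,t)$ is nonincreasing in $z$. By reversibility with respect to $e^{-U}$,
$$Z(x)\,q(x,t)\le\int_\ell^m q(z,t)\,e^{-U(z)}dz=\int_\ell^y\mathbb P_z(t<\tau)\,e^{-U(z)}dz\le Z(y).$$
Therefore $0\le k_y\le\min\{1,Z(y)/Z(x)\}$. The kernel $k=\int g(y)k_y\,dy$ then satisfies $k\ge-\kappa$ and $|k|\le\int|g|$.

On the line $\operatorname{Re}\lambda=1$, the standard Liouville-Green estimate gives $\hat f=O(e^{-c|\lambda|^{1/2}})$ with $c>0$, uniformly in $\epsilon$. We may therefore differentiate the inversion integral for $F$. By Eq. (5), $F$ is continuously differentiable in $(\epsilon,t)$ and
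$$\partial_\epsilon F(t)=\int_0^\infty f(t-s)\,k(s)\,ds. \tag{6}$$

Now fix $\epsilon$, let $t_*$ be the mode of $f$, and put $\Phi(t)=F(t+h)-F(t)$. By unimodality, $\Phi'(t)=f(t+h)-f(t)$ is nonnegative for $t\le t_*-h$, nonincreasing on $[t_*-h,t_*]$, and nonpositive for $t\ge t_*$. So $\Phi$ has a maximizer $t_0$ with $\Phi'\ge0$ on $(-\infty,t_0]$. Equation (6) gives
$$\partial_\epsilon\Phi(t_0)=\int_0^\infty\Phi'(t_0-s)\,k(s)\,ds\ \ge\ -\kappa\,\Phi(t_0)=-\kappa\,C(h).$$
Since $C_{\epsilon'}(h)\ge\Phi_{\epsilon'}(t_0)$ for all $\epsilon'$, the lower right Dini derivative of $\ln C(h)$ is at least $-\kappa$. By Eq. (6), $C(h)$ is Lipschitz in $\epsilon$. Integration gives the first inequality in (4), and $h\to0$ gives the second. ∎

For a target on the left we use the mirror image of the theorem. We may also let the wall recede to an endpoint at which $e^U$ is not integrable. The probability of touching the wall before absorption then tends to zero, so the law of $\tau$ converges in total variation. Any bound (4) that is uniform in the wall position therefore survives, first for $C(h)$ and then for $H$.

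To estimate $\kappa$ we use the following consequence of integration by parts, and its mirror image:
$$\int_\ell^c(c-y)(-U')\,e^{-U}dy=\int_\ell^ce^{-U}dy-(c-\ell)e^{-U(\ell)}\le\int_\ell^ce^{-U}dy. \tag{7}$$

### B. The peak for the case of $a>0$

**Theorem 2.** *Let $a>0$.*

*(a) At fixed $T$, the peak $H_s$ strictly decreases and $H_l$ strictly increases with $a$, with $P$, and with $a$ at fixed $P/P_c$. The same holds for $C(h)$ for every $h>0$.*

*(b) $H_s$ strictly increases with $T$ if any one of the following holds:*

- *(i) $T_H\ge0$ on $[\ell,\infty)$. In this case even $H_s/T$ strictly increases.*
- *(ii) $\ell^4\ge\frac34aQ^2$.*
- *(iii) $Q=1$, $\ell\ge0.3$, $a\le0.05$, $8\pi P\le0.09$ and $T\le0.045$.*

*(c) $H_l$ strictly decreases with $T$.*

Condition (i) says that every radius kept in the ensemble is an event horizon. It holds for every wall when $a\ge16Q^2/27$, since then $1-Q^2/r^2+aQ^4/(4r^6)\ge0$ for all $r$. Condition (iii) includes the positive-$a$ parameters of the first passage computations in Ref. [12].

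**Dependence on $a$ and $P$.** Let $\dot a,\dot P\ge0$, not both zero. By Eq. (3), this includes increasing $a$ at fixed $P/P_c$. Equation (2) gives
$$\dot G'=\frac{\dot aQ^4}{8r^6}+4\pi\dot Pr^2>0,$$
so the drift toward smaller radii increases everywhere. A zero of $G'$ moves with velocity $-\dot G'/G''$. Hence $r_s$ and $r_l$ decrease and $r_m$ increases.

For the large black hole, the drift toward $r_m$ grows and the interval $[r_m,r_l]$ shrinks. For the small black hole, the corresponding statements hold along the reversed path. Theorem 1 with $\kappa=0$, together with (S), proves (a).

**Temperature dependence for the initial small black hole.** In the time variable $Tt$, the generator has the form of Sec. III A with $U=G/T$. With $\epsilon=T$ we have $g=M'/T^2$ and $H_s=TH$. Raising $T$ increases $r_s$ and decreases $r_m$.

Let $T_1<T_2$. At temperature $T_1$, first move the endpoints to $x=r_s(T_2)$ and $m=r_m(T_2)$. By (S) this strictly increases $H$. Then apply Theorem 1 from $T_1$ to $T_2$.

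At each intermediate $T$, (F1) shows that $g_-$ vanishes beyond $r_s(T)$, and we have $Z(x)\ge Z(r_s(T))$. Exchanging the order of integration gives $\kappa\le\langle W\rangle/T^2$, where
$$W(r)=\int_r^{r_s}(M')_-\,dy,\qquad \langle W\rangle=\frac{\int_\ell^{r_s}We^{-G/T}dr}{\int_\ell^{r_s}e^{-G/T}dr}.$$
Therefore
$$\frac{H_s(T_2)}{H_s(T_1)}>\exp\int_{T_1}^{T_2}\Big(1-\frac{\langle W\rangle}{T}\Big)\frac{dT}{T}. \tag{8}$$
It remains to show that $\langle W\rangle\le T$. Under (i) we have $W=0$, which gives the stronger statement for $H_s/T$.

Under (ii), $M$ is convex on $[\ell,\infty)$ by (F1). If $W$ is not identically zero, then $M'$ has a unique zero $r_e\in(\ell,r_s)$, and $W=0$ beyond it. On $[\ell,r_e]$, with $d=r_e-r$, convexity gives
$$W=M-M(r_e)\le d\,|M'|=d\,(-G'-2\pi rT).$$
Combining this with Eq. (7), we obtain
$$\int_\ell^{r_e}\Big(1-\frac WT\Big)e^{-G/T}dr\ \ge\ 2\pi\int_\ell^{r_e}r\,d\;e^{-G/T}\,dr>0. \tag{9}$$
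Hence $\langle W\rangle<T$.

Under (iii), put $\beta=1/T>22$. Since $0.45^4>\frac34(0.05)$, condition (ii) covers $\ell\ge0.45$, so assume $\ell<0.45$. Equation (1) gives $M'(0.9)<0<M'(1)$. Thus $0.9<r_e<1$, and Eq. (9) holds with lower limit $0.45$. We multiply the weight $e^{-\beta G}$ by the constant $e^{\beta M(r_e)-\pi(0.45)^2}$. The new weight is at least $e^{-\beta[M-M(r_e)]}$ for $r\ge0.45$, and at most this for $r\le0.45$.

For $0\le d\le\frac12\beta^{-1/2}$ we have $r>0.79$ and $M''<2.2$, so $\beta[M-M(r_e)]\le0.275$. The right side of Eq. (9) is therefore at least
$$2\pi(0.79)\,e^{-0.275}\,\frac1{8\beta}>\frac{0.47}\beta.$$

On $[0.3,0.45]$, $M$ has no interior minimum, by (F1) and $M'(0.45)<0$. We have $M(0.3)>1.30$, $M(0.45)>1.268$ and $M(r_e)\le M(1)<1.015$. Hence $M-M(r_e)>\frac14$ on this interval. Also
$$W\le\frac12\int_{0.3}^1(y^{-2}-1)\,dy<0.82.$$
The interval $[\ell,0.45]$ thus contributes at least $-0.123\,\beta e^{-\beta/4}$ to the integral of $1-\beta W$. For $\beta\ge22$ we have $0.123\,\beta^2e^{-\beta/4}<0.25<0.47$, so the total is positive. This completes the proof of (b).

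**Temperature dependence for the initial large black hole.** Here cooling strengthens the drift relative to the noise, but it also slows the diffusion. To compare the two effects we use the coordinate $z=r/T$ and the time $t/T$. The generator becomes $\partial_z^2-U'\partial_z$ with $U(z)=G(Tz)/T$, and $H_l=H/T$. The endpoints $z_j=r_j/T$ satisfy
$$\frac{dz_j}{dT}=\frac{T_H-rT_H'}{T^2\,T_H'}\bigg|_{r=r_j}.$$
By (F3), $z_m$ decreases with $T$ and $z_l$ increases.

Let $T_1<T_2$. At temperature $T_2$, move the endpoints to $m=z_m(T_1)$ and $x=z_l(T_1)$, which strictly increases $H$. Place a wall at a fixed $z_R>z_l(T_2)$ and lower the temperature, using $\epsilon=-\ln T$. The target is on the left, so the change of the drift toward it is
$$g=-T\partial_TU'=2\pi rT-rG''=E-2G'. \tag{10}$$

At each intermediate $T$, the interval $[m,z_R]$ lies in the region $r\ge r_m(T)$, where $E>0$ by (F3). Hence $g_-=0$ on $[m,z_l(T)]$, where $G'\le0$, and $g_-\le2U'$ beyond $z_l(T)$. Put $\bar Z(z)=\int_z^{z_R}e^{-U}$, and let $\langle\cdot\rangle$ now denote the Gibbs average over $[z_l,z_R]$. Since $x\le z_l=z_l(T)$,
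$$\kappa\le2\int_{z_l}^{z_R}U'(z)\frac{\bar Z(z)}{\bar Z(z_l)}\,dz=2\big\langle U-U(z_l)\big\rangle\le\big\langle(z-z_l)U'\big\rangle\le1. \tag{11}$$
The middle inequality holds because $U'$ vanishes at $z_l$ and is convex beyond it, by (F2). The last one is the mirror image of Eq. (7).

The bound is uniform in $z_R$, so we may let $z_R\to\infty$. Theorem 1 and (S) then give $H(T_1)>(T_1/T_2)H(T_2)$, that is, $H_l(T_1)>H_l(T_2)$. This proves (c). ∎

The condition on the wall in part (b) cannot simply be dropped. Heating can help the system over the inner barrier $r_u$ more than over $r_m$.

**Theorem 3.** *Let $P>0$, $T_1>\sqrt{2P/\pi}$ and $T_2=\frac32T_1$. There exist $Q,a,\ell>0$ such that the landscape is bistable for all $T\in[T_1,T_2]$ and $H_s(T_2)/H_s(T_1)$ is as small as we wish.*

*Proof.* Let $Q\to0$ and set
$$A=\tfrac{15}4T_1\ln(1/Q),\qquad a=4Q^6/A^4,\qquad r=Q^2\xi/A.$$
For $r\le2Q$ we have
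$$G=A\mu(\xi)+O(Q),\qquad \mu(\xi)=\frac1{2\xi}-\frac1{10\xi^5},\qquad \max\mu=\mu(1)=\frac25.$$
The factor $e^{2A/(5T)}$ equals $Q^{-3/2}$ at $T_1$ and $Q^{-1}$ at $T_2$.

For small $Q$ we have $G'(Q/2)<0<G'(2Q)$, and the two simple zeros of the neutral landscape persist. So the landscape is bistable, $Q/2<r_s<2Q$, and $r_m$ has a positive limit. Below, $U=G/T$, time is measured in the variable $Tt$, and $K$ denotes positive constants independent of $Q$ and $\ell$.

*Lower bound at $T_1$.* Let $\ell_0$ be the point $\xi=1$, take $\ell<\ell_0$, and put $s(r)=\int_{\ell_0}^re^U$. Then $s(r_m)\le K$. The range $1\le\xi\le1+1/A$ gives $s(r_s)\ge Q^{1/2}/(KA^2)$. The probability of reaching $r_m$ before $\ell_0$ is therefore
$$p=\frac{s(r_s)}{s(r_m)}\ge\frac{Q^{1/2}}{KA^2}.$$
The Green function of the interval $(\ell_0,r_m)$, with source at $r_s$, is at most $s(r_s)e^{-U}$. Also $U\ge-K$ on this interval. So the mean exit time, conditioned on exit at $r_m$, is at most $s(r_m)\int_{\ell_0}^{r_m}e^{-U}\le K$. By Markov's inequality, passage occurs within a bounded time with probability at least $p/2$. Hence $H_s(T_1)\ge Q^{1/2}/(KA^2)$.

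*Upper bound at $T_2$.* Put $y=r_m/2$. Splitting the integral at $r=Q^2$ gives $\int_0^{r_s}e^U\le KQ$. So the probability of reaching $y$ before $\ell$ is at most $KQ$, and the strong Markov property gives
$$C_{r_s\to y}(1)\le KQ+H_{\ell\to y}.$$

The passage time from the wall to $y$ is a sum of independent exponential times whose rates are the Neumann-Dirichlet eigenvalues $\lambda_j$ of $-L$ on $[\ell,y]$ [19]. Hence $H_{\ell\to y}\le\lambda_1$. At fixed $Q$, we have $\lambda_1\to0$ as $\ell\to0$. This follows from the Rayleigh quotient with a fixed test function equal to one near $r=0$, where $e^{-U}$ is not integrable. We choose $\ell$ so that $\lambda_1\le Q$.

The density $f_{y\to r_m}$ is unimodal, and it is bounded by $K$ by the interior estimate. Its suprema over consecutive unit intervals therefore sum to at most $1+2K$. Since $f_{r_s\to r_m}=f_{r_s\to y}*f_{y\to r_m}$, it follows that $H_s(T_2)\le K\,C_{r_s\to y}(1)\le KQ$.

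The two bounds give $H_s(T_2)/H_s(T_1)\le KA^2Q^{1/2}\to0$. ∎

This example has a small charge and a wall deep behind the inner barrier. It shows that the choice of the wall can reverse the temperature trend.

### C. The peak for the case of $a\le0$

There is now no inner barrier, and no condition on the wall is needed. The case $a=0$ is the RN-AdS black hole of Ref. [5].

**Theorem 4.** *Let $a\le0$ and $0\le\ell<r_s$, where $\ell=0$ means the limit of a receding wall. Then statements (a) and (c) of Theorem 2 hold, and*
$$\frac{H_s(T_2)}{H_s(T_1)}>\sqrt{\frac{T_2}{T_1}}\qquad\text{for }T_1<T_2. \tag{12}$$

*Proof.* The proofs of (a), (c) and Eq. (8) did not use the sign of $a$. By (F1), $M$ is convex, and $M'$ has a unique zero $r_e<r_s$. If $\ell\ge r_e$, then $W=0$. Otherwise (F2) shows that $|M'|$ is convex on $(0,r_e]$, and it vanishes at $r_e$. Hence
$$W\le\tfrac12(r_e-r)|M'|\le\tfrac12(r_e-r)(-G')\qquad(\ell\le r\le r_e).$$
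Equation (7) gives $\langle W\rangle\le T/2$, and Eq. (8) then gives Eq. (12).

These bounds are uniform in $\ell$, and $e^{G/T}$ is not integrable at $r=0$. They therefore survive the limit $\ell\to0$, with strictness supplied by (S). ∎

## IV. Conclusions

We have shown that the response of a passage time distribution to a change of drift is the convolution of its density with a kernel bounded by Gibbs weights. Together with Rösler's unimodality theorem, this controls the height of the peak without a high-barrier approximation. Theorem 1 applies to any smooth one-dimensional landscape. For other black holes it gives the monotonicity of both peaks in any parameter that shifts $T_H(r)$ in one direction at fixed entropy function.

For the Euler-Heisenberg-AdS black hole, raising $a$ or $P$ lowers the peak of the small black hole and raises that of the large one, everywhere in the bistable region. Raising $T$ always lowers the peak of the large black hole. It raises the peak of the small black hole faster than $\sqrt T$ for $a\le0$, and it raises it for $a>0$ under any of the wall conditions of Theorem 2. These results cover all the first passage parameters of Ref. [12]. For $a>0$ and an unrestricted wall, the temperature trend of the small black hole can be reversed.

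The theorems concern a sharp initial radius and, for the large black hole, a wall at infinity. The wall conditions of Theorem 2 are sufficient, and we have not determined the exact set of walls for which the trend holds.
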